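# Relative orders in $F\times\mathbb Z^m$ via the transfer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delgado, Ventura and Zakharov proved that, for a finitely generated subgroup of a free or free times free-abelian group, one can compute relative orders, the relative spectrum, and a finite description of the set of elements of each positive order. We give a short proof of their theorem, with the same bounds and the same form of description. The free case is used once, for the projection of the subgroup. One transfer homomorphism on each resulting coset then determines all orders on that coset.

## 1. The theorem and what is new

Let $S$ be a subset of a group $G$. The *order* $\operatorname{ord}_S(g)$ is the least $k\ge1$ with $g^k\in S$, or $0$ if there is no such $k$. Put
$$O_k(S)=\{g\in G:\operatorname{ord}_S(g)=k\},\qquad \operatorname{Spec}_G(S)=\{\operatorname{ord}_S(g):g\in G\}.$$
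We write $x^g=g^{-1}xg$ and $X^D=\{x^g:x\in X,\ g\in D\}$. Algorithms receive and return subgroups as finite generating sets.

Let $F$ be a free group of finite rank, $Z\cong\mathbb Z^m$ with $m\ge0$, $G=F\times Z$, and $\pi:G\to F$ the projection. For a finitely generated $P\le F$, let $\nu(P)$ be the number of vertices in the cyclic core of its Stallings graph. This core is what remains after repeatedly deleting vertices of degree one. We put $\nu(1)=1$.

**Theorem** (Delgado–Ventura–Zakharov [6, §§6–7]). *Let $H\le G$ be finitely generated and let $P=\pi(H)$. All algorithms below are uniform in the data.*

**(a)** *One can compute finitely many pairwise disjoint cosets $N_jg_j$, with $N_j\le G$ finitely generated, and integers $k_j\ge1$, such that*
$$O_k(H)=\Big(\bigsqcup_{j:\,k_j=k}N_jg_j\Big)^{H}\qquad\text{for every }k\ge1.$$
*Replacing $k_j=k$ by $k_j\mid k$ gives the set of $k$-th roots $\{g:g^k\in H\}$.*

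**(b)** *We have $\operatorname{Spec}_G(H)\subseteq\operatorname{Spec}_F(P)\cdot\operatorname{Spec}_Z(H\cap Z)$. All orders in $H$ are at most $\nu(P)\,d$, where $d$ is the exponent of the torsion subgroup of $Z/(H\cap Z)$. The order $0$ occurs if and only if $[G:H]=\infty$.*

**(c)** *The order $\operatorname{ord}_H(g)$ and the finite set $\operatorname{Spec}_G(H)$ are computable.*

**(d)** *(Cosets in free groups.) Let $P\le F$ be any finitely generated subgroup and let $u\in F$. One can compute a finite set $W\subseteq F$ of elements of positive order in $Pu$ such that, in $F$ and for every $k\ge1$,*
$$O_k(Pu)=\Big(\bigsqcup_{w\in W\cap O_k(Pu)}K_w\,w\Big)^{P\cap P^u},\qquad K_w=\bigcap_{i=0}^{k-1}P^{w^i}.$$
*Finite free bases of $K_w$ and $P\cap P^u$ are computable, as are $\operatorname{ord}_{Pu}(g)$ and $\operatorname{Spec}_F(Pu)$. All orders in $Pu$ are at most the number of vertices of the Stallings graph of $Pu$.*

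### Previous work

Birget, Margolis, Meakin and Weil [1] and Kapovich and Myasnikov [8, §13] showed how to decide whether $\operatorname{Spec}_F(P)\subseteq\{0,1\}$. The latter bounded orders by the size of the Stallings graph. The full theorem is proved in [6], and I know of no other proof. The surveys [4, §4.4] and [5, §9.2] present the free case by the same method. Carvalho [2] studies an analogous notion for endomorphisms.

For $F\times Z$, the proof in [6] uses special bases of $H$ and the enriched Stallings automata of [3]. For each $k$ it proceeds as follows.

1. It constructs an auxiliary finite-index subgroup $M_k\le P$ and finds its $k$-th roots.
2. It lifts these roots to $G$, using compatible choices of vectors for several conjugates of $H$.
3. It verifies the lifts in an enriched automaton, and so describes the $k$-th roots of $H$.
4. It subdivides that description by comparing two families of matrices, in order to separate the exact orders.

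### What is new

The contribution is the proof in §4, which replaces these four stages by the formula
$$\operatorname{ord}_H(xw)=r\cdot|\tau(x)+\chi(w^r)|.$$
Here $\chi$ is the quotient map $HZ\to HZ/H$, and $\tau$ is a transfer homomorphism (see [10, §10.1] for the classical notion; no theorem about it is needed). The cosets in (a) are translates of fibres of $\tau$, and they are found for all $k$ at once. The proof needs no basis of $H$, enriched automata, roots of auxiliary subgroups, or second subdivision.

Some ideas are retained from [6]. Section 3 is a condensed form of its orbit argument. The elementary equation (2) occurs in its proof of the bound in (b). Its sums of vectors around a cycle can, in hindsight, be read as the transfer in coordinates. No result of [6] or [3] is assumed.

There are also two short complements. Section 6 shows that the finiteness of coset spectra in (d) fails in $F_2\times\mathbb Z$. The appendix reproves and strengthens the separate realization theorem of [6].

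## 2. Standard tools

We use integer linear algebra to compute in finitely generated abelian groups. We use Schreier's lemma to compute finite generating sets of kernels of homomorphisms from finitely generated groups to finite groups. The only other tool is Stallings folding [11, 8], in the following form.

The group $F$ acts on the right on the cosets $Pf$. The Schreier graph has these cosets as vertices, with an edge from $q$ to $qx$ labelled $x$ for each basis letter $x$.

> **(S)** Given generators of $P$ and $u\in F$, folding constructs a finite connected subgraph $\Gamma$ of the Schreier graph, the *Stallings graph of $Pu$*. It consists of the Stallings graph of $P$ and the path from $P$ spelling the reduced word $u$. Every reduced path with both ends in $\Gamma$ lies in $\Gamma$. Reading words in $\Gamma$ decides membership in $P$. A spanning tree gives a free basis of $P$ and rewrites elements of $P$ in that basis.

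Let $\mathbf p,\mathbf q$ be $\ell$-tuples of vertices of $\Gamma$. The product graph $\Gamma^\ell$ has an $x$-edge between two tuples when $\Gamma$ has one in every coordinate. By (S), the solutions $f\in F$ of $\mathbf pf=\mathbf q$ are the labels of the reduced paths from $\mathbf p$ to $\mathbf q$ in this finite graph. A graph search and a spanning tree therefore give:

> **(P)** One can decide whether $\mathbf pf=\mathbf q$ has a solution, find one if it does, and compute a finite free basis of $\operatorname{Stab}(\mathbf p)$.

## 3. The free case

Fix $P$ and $u$, and let $D=P\cap P^u=\operatorname{Stab}(P,Pu)$. Conjugation by $D$ preserves the set $Pu$, and hence preserves orders in $Pu$.

An element $g$ has order $k\ge1$ in $Pu$ exactly when $Pg^k=Pu$ and $Pg,\dots,Pg^k$ are distinct. Indeed, a repetition $Pg^i=Pg^j$ with $1\le i<j\le k$ would give $Pg^{k-j+i}=Pu$, and the converse is immediate. For such $g$, call $(P,Pg,\dots,Pg^k)$ its *trajectory*.

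Suppose $w$ has order $k\ge1$. Then $g$ has the same trajectory as $w$ exactly when $Pw^ig=Pw^{i+1}$ for $0\le i<k$, that is, when $g\in K_ww$. So the order is constant on $K_ww$, and different trajectories give disjoint cosets.

**Construction of $W$.** There are finitely many sequences $\mathbf q=(q_0,\dots,q_k)$ of vertices of $\Gamma$ with $k\ge1$ and $q_1,\dots,q_k$ distinct. For each one, consider the two independent equations
$$(P,Pu)\,v=(q_0,q_k),\qquad (q_0,\dots,q_{k-1})\,c=(q_1,\dots,q_k). \tag{1}$$
For any solution $(v,c)$, the element $vcv^{-1}$ has order $k$ and trajectory $\mathbf qv^{-1}$.

Using (P), choose a solution $(v_{\mathbf q},c_{\mathbf q})$ whenever one exists, and put $w_{\mathbf q}=v_{\mathbf q}c_{\mathbf q}v_{\mathbf q}^{-1}$. Let $W$ consist of these elements, keeping only one for each trajectory. By (P), we can also compute bases of $D$ and of
$$K_{w_{\mathbf q}}=v_{\mathbf q}\operatorname{Stab}(q_0,\dots,q_{k-1})\,v_{\mathbf q}^{-1}.$$

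**Every element of positive order is covered.** Let $g$ have order $k\ge1$. Write $g=vcv^{-1}$ as a reduced word, with $c$ cyclically reduced (take $v=c=1$ if $g=1$). The word $vc^kv^{-1}$ is reduced and labels a path from $P$ to $Pu$. By (S), the vertices
$$q_i=Pvc^i=Pg^iv\qquad(0\le i\le k)$$
lie in $\Gamma$. They form one of our sequences $\mathbf q$, and $(v,c)$ solves (1).

Then $(v_{\mathbf q},c)$ also solves (1), and $y=v_{\mathbf q}v^{-1}$ lies in $D$. So $ygy^{-1}=v_{\mathbf q}cv_{\mathbf q}^{-1}$ has the same trajectory as $w_{\mathbf q}$. This proves the formula in (d).

**Bounds.** Since $q_1,\dots,q_k$ are distinct, $k\le|V(\Gamma)|$. If $u=1$ and $g\ne1$, these vertices lie on the cyclically reduced closed path labelled $c^k$, and hence in the cyclic core. Thus all orders in $P$ are at most $\nu(P)$.

## 4. The transfer argument: proof of (a)

Since $Z$ is central, $H$ is normal in $HZ=P\times Z$. Let
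$$\chi:P\times Z\longrightarrow A=HZ/H\cong Z/(H\cap Z)$$
be the quotient map. The group $A$ is finitely generated abelian, and $\chi(Z)=A$. We write $A$ additively. Let $|\alpha|$ denote the order of $\alpha\in A$, with $0$ for infinite order.

Both $A$ and $\chi$ are computable by (S), because $A$ is the quotient of the free abelian group $P^{\mathrm{ab}}\oplus Z$ by the images of the given generators of $H$.

For every $g\in G$,
$$\operatorname{ord}_H(g)=r\cdot|\chi(g^r)|,\qquad\text{where } r=\operatorname{ord}_P(\pi(g)). \tag{2}$$
If $r=0$, both sides vanish. Otherwise the powers of $g$ in $P\times Z$ are the $g^{rs}$, and $g^{rs}\in H$ exactly when $s\chi(g^r)=0$.

Now apply §3 to $P$, with $u=1$. Fix $w\in W$, and put $r=\operatorname{ord}_P(w)\ge1$ and $K=K_w\times Z$. For $x\in K$ and $0\le i<r$ we have $w^ixw^{-i}\in P\times Z$. Hence
$$\tau:K\to A,\qquad \tau(x)=\sum_{i=0}^{r-1}\chi(w^ixw^{-i})$$
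is a computable homomorphism. For $z\in Z$ we have $\tau(z)=r\chi(z)$, so
$$\tau(Z)=rA,\quad\text{which has finite index in }A. \tag{3}$$

**Orders on $Kw$.** Every element of $Kw$ projects into $K_ww$, where the order in $P$ is constantly $r$. Apply $\chi$ to the identity
$$(xw)^r=x\,(wxw^{-1})\cdots(w^{r-1}xw^{1-r})\,w^r$$
and use (2). This gives
$$\operatorname{ord}_H(xw)=r\cdot|\tau(x)+\chi(w^r)|\qquad(x\in K). \tag{4}$$
So the elements of $Kw$ of positive order are partitioned into the sets
$$C_{w,\alpha}=\{xw: x\in K,\ \tau(x)=\alpha-\chi(w^r)\},$$
where $\alpha$ runs over the finitely many torsion elements of $A$. On $C_{w,\alpha}$ the order is $r|\alpha|$.

Each $C_{w,\alpha}$ is empty or a right coset of $N=\ker\tau$. To decide which, and to find a representative, we try to write $\alpha-\chi(w^r)$ as an integer combination of the $\tau$-images of the generators of $K$. This is linear algebra.

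**Generators of $N$.** Since $A/rA$ is finite, Schreier's lemma gives generators $y_1,\dots,y_e$ of $\{y\in K_w:\tau(y)\in rA\}$. By (3), we can find $z_i\in Z$ with $y_iz_i\in N$. We claim that
$$N=\langle\, y_1z_1,\dots,y_ez_e,\ N\cap Z\,\rangle .$$
Let $yz\in N$, with $y\in K_w$ and $z\in Z$. Then $\tau(y)=-\tau(z)\in rA$, so $y$ is a word in the $y_i$. The same word in the $y_iz_i$ differs from $yz$ by an element of $N\cap Z$, which proves the claim. Linear algebra gives finitely many generators of $N\cap Z=\ker(\tau|_Z)$.

**Conclusion.** Take all the nonempty sets $C_{w,\alpha}$, for all $w\in W$. They are pairwise disjoint, because the cosets $K_ww$ are. If $g$ has positive order in $H$, then $\pi(g)$ has positive order in $P$. By §3, some $P$-conjugate of $\pi(g)$ lies in some $K_ww$. Since $\pi(H)=P$, some $H$-conjugate of $g$ lies in $(K_w\times Z)w$. Conjugation by $H$ preserves $\operatorname{ord}_H$, so this conjugate lies in some $C_{w,\alpha}$. This proves (a). $\square$

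## 5. The remaining assertions

The set of orders of elements of $A$ is $\operatorname{Spec}_Z(H\cap Z)$, and its largest member is $d$. So (2) and the bound in §3 give the inclusion and the bound in (b).

To decide whether order $0$ occurs, let $\Gamma$ be the Stallings graph of $P$. At least one of the following conditions holds, and each can be tested.

- **$A$ is infinite.** Choose $z\in Z$ with $\chi(z)$ of infinite order. Then $\operatorname{ord}_H(z)=0$.
- **Some letter or inverse letter cannot be read at some vertex of $\Gamma$.** By (S), there is a reduced word $f$ with $Pf\notin V(\Gamma)$. It is a prefix of a cyclically reduced word $g$: if $f$ begins with $x$ and ends with $x^{-1}$, it contains a letter other than $x^{\pm1}$, which we append. Every positive power of $g$ is reduced and begins with $f$. By (S), none lies in $P$, so $\operatorname{ord}_H(g)=0$.
- **$A$ is finite and $\Gamma$ is the whole Schreier graph.** Then $[G:H]=[F:P]\cdot\#A$ is finite.

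If $[G:H]$ is finite, every element has positive order by the pigeonhole principle. Hence order $0$ occurs exactly when the index is infinite, and this is decidable. This completes (b).

Equation (2) computes $\operatorname{ord}_H(g)$, since $r$ is found by testing $\pi(g)^i\in P$ for $1\le i\le\nu(P)$. The positive part of the spectrum is the list of the $k_j$. This proves (c).

Likewise, $\operatorname{ord}_{Pu}(g)$ is found by testing $g^iu^{-1}\in P$ up to the bound in §3. The positive part of $\operatorname{Spec}_F(Pu)$ consists of the orders of the elements of $W$. If $u\notin P$, the identity has order $0$ in $Pu$. If $u\in P$, apply (c) with $m=0$. This completes (d) and the proof of the theorem. $\square$

**Remark.** When $[F:P]<\infty$ and $u\notin P$, [6] also describes $O_0(Pu)$. This set is the disjoint union of the cosets $K_ww$, formed with $k=\operatorname{ord}_P(w)$, over the finitely many trajectories from $P$ back to $P$ that avoid $Pu$. They all lie in $\Gamma$, so (P) computes these cosets.

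## 6. An example

Let $G=F(a,b)\times\langle t\rangle$ and $H=\langle a^2,\ bt^{-1},\ aba^{-1}\rangle$. Then $P$ consists of the words of even $a$-exponent and has basis $a^2,b,aba^{-1}$. We have $A=\mathbb Z$, with
$$\chi(b)=\chi(t)=1,\qquad \chi(a^2)=\chi(aba^{-1})=0.$$
Write $\sigma_a,\sigma_b,\sigma_t$ for the exponent sums. For $w=a$ we get $r=2$, $K=P\times\langle t\rangle$ and $\tau=\sigma_b+2\sigma_t$. By (4),
$$O_2(H)=\{g:\ \sigma_a(g)\text{ is odd and }\sigma_b(g)+2\sigma_t(g)=0\}.$$

The example shows why §3 cannot simply be repeated in $G$. That would lead to $H\cap H^a$, on which each of the two summands of $\tau$ vanishes. This subgroup projects isomorphically onto the kernel of the nonzero homomorphism $P\to\mathbb Z$, $x\mapsto\chi(x)-\chi(axa^{-1})$, so it is not finitely generated. The transfer asks only that the sum vanish, and (3) then gives finite generation.

The example also shows that **cosets in $F_2\times\mathbb Z$ can have infinite spectrum**. For $n\ge0$, let $g=b^{-n}ab^{n+1}$. Then $\chi(g^2)=1$ and $\chi(ga^{-1})=-n$, so $\chi(g^{2j+1}a^{-1})=j-n$. No even power of $g$ lies in $Ha$. Therefore $\operatorname{ord}_{Ha}(g)=2n+1$.

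## Appendix. Realizing spectra

In [6, §4], Bass–Serre theory is used to realize prescribed spectra by finitely generated subgroups of finitely generated torsion-free groups. Carrying out the Higman–Neumann–Neumann embedding [7] over a central cyclic subgroup gives a stronger statement directly. We use two standard facts [9, §IV.2]: the factors of an amalgam and the base of an HNN extension embed, and every element of finite order is conjugate into one of them.

**Proposition.** *Let $I$ be a nonempty set of positive integers closed under taking divisors. There is a two-generator torsion-free group $B$ with an infinite cyclic central subgroup $C$ such that $\operatorname{Spec}_B(C)=I\cup\{0\}$.*

*Proof.* Let $E$ be the amalgam of $F(a,b)\times\langle z\rangle$ and infinite cyclic groups $\langle x_n\rangle$, $n\in I$, over $z=x_n^n$. It is torsion-free, and $C=\langle z\rangle$ is infinite and central. Put $x_n=1$ for $n\notin I$.

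The families $(a^{b^n})_{n\ge0}$ and $(x_nb^{a^n})_{n\ge0}$ are each free, even modulo $C$, since killing $z$ and all the $x_n$ sends them to free families in $F(a,b)$. So we may form the HNN extension
$$B=\langle E,s\mid z^s=z,\ \ (a^{b^n})^s=x_nb^{a^n}\ (n\ge0)\rangle.$$
It is torsion-free and $C$ is central in it. The relations express $b$, then every $x_n$, and then $z=x_1$, in terms of $a$ and $s$.

Orders relative to $C$ are ordinary orders in $B/C$. This quotient is an HNN extension of the free product of $F(a,b)$ and the groups $\mathbb Z/n\mathbb Z$, $n\in I$. Its finite element orders are therefore exactly the members of $I$, and $a$ has infinite order. $\square$

## References

1. J.-C. Birget, S. Margolis, J. Meakin, P. Weil, *PSPACE-complete problems for subgroups of free groups and inverse finite automata*, Theoret. Comput. Sci. 242 (2000), 247–281.
2. A. Carvalho, *Quantifying Brinkmann's problem: relative φ-order and φ-spectrum*, arXiv:2306.12563.
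3. J. Delgado, E. Ventura, *Stallings automata for free-times-abelian groups: intersections and index*, Publ. Mat. 66 (2022), 789–830.
4. J. Delgado, E. Ventura, *A list of applications of Stallings automata*, arXiv:2109.01268.
5. J. Delgado, E. Ventura, *Stallings automata*, in *Languages and Automata: GAGTA Book 3*, De Gruyter, 2024, 95–160; arXiv:2403.10757.
6. J. Delgado, E. Ventura, A. Zakharov, *Relative order and spectrum in free and related groups*, arXiv:2105.03798.
7. G. Higman, B. H. Neumann, H. Neumann, *Embedding theorems for groups*, J. London Math. Soc. 24 (1949), 247–254.
8. I. Kapovich, A. Myasnikov, *Stallings foldings and subgroups of free groups*, J. Algebra 248 (2002), 608–668.
9. R. C. Lyndon, P. E. Schupp, *Combinatorial Group Theory*, Springer, 1977.
10. D. J. S. Robinson, *A Course in the Theory of Groups*, 2nd ed., Springer, 1996.
11. J. R. Stallings, *Topology of finite graphs*, Invent. Math. 71 (1983), 551–565.
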